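# Growth bounds for fluctuating diffusion-limited aggregates

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the asymptotic size of a three-dimensional diffusion-limited aggregate (DLA) whose $N$ monomers stay in thermal motion while it grows from a dilute solution. When the repulsion between monomers has any finite strength and any finite range along the branches, we prove that the diameter is at most $N^{1/(3+\xi)+o(1)}$, where $\xi>1/2$ is the Brownian intersection exponent. The mass–radius exponent thus exceeds $7/2$, and the aggregate is smaller than rigid DLA by a power of $N$. For unscreened hard spheres we prove that the fractal and shortest-path dimensions, if they exist, obey $d_f\ge 1+d_{\min}\ge2$.

61.43.Hv, 05.40.-a, 82.70.Dd

# I. INTRODUCTION

Diffusion-limited aggregation [1] builds a rigid cluster from random walkers that freeze on contact. Mendoza and Marques [2] replaced the frozen contacts by flexible bonds. For up to 3000 monomers, their fluctuating DLA (FDLA) was denser than ordinary DLA, with a probable dimension $d_f\ge2.53$ against $2.45$. The uncertainty was about 5%, and they left the large-mass limit open. Later studies treated flexible bonds in cluster–cluster aggregation, where the dimension is unchanged [3], and Gaussian polymers with a prescribed DLA-like dimension [4]. The rigorous results known to us concern rigid clusters only. The best three-dimensional bound on the radius, $O(N^{1/2}\ln^{1/4}N)$, is Lawler's refinement of Kesten's theorem and gives $d_f\ge2$ [5–7]; see [8] for the present status.

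In this letter we prove growth bounds for aggregates that move during and between captures. With screened excluded volume we establish the compaction suggested in [2], with an exponent above $7/2$. With the hard spheres of [2] we obtain the weaker inequality $d_f\ge1+d_{\min}$, which does not decide the comparison with DLA in that case.

# II. CONSTRUCTION OF THE AGGREGATE

The monomer diameter and $k_BT$ are our units. The aggregate is a tree grown from a seed, which may be free or pinned. As in [2], each bond has the FENE energy

$$V_b(r)=-\frac{\kappa}{2}(b-1)^2\ln\left[1-\left(\frac{r-1}{b-1}\right)^2\right],\qquad 1<b<2, \tag{1}$$

so its length lies between $2-b$ and $b$. Non-bonded monomers $i,j$ interact through a potential $V_{ij}(r)$, for which we consider two choices. In the *hard-sphere* model of [2], distances $r\le1$ are forbidden. In the *screened* model there are constants $m,U<\infty$ and numbers $U_{ij}$ such that

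$$0\le V_{ij}(r)\le U_{ij},\qquad \sum_{ij\ \text{across a given bond}}U_{ij}\le U, \tag{2}$$

and $U_{ij}=0$ when the path from $i$ to $j$ has more than $m$ bonds. A pair is across a bond if its path contains that bond. The potentials may depend on the tree.

For example, charge an energy $w$ for each overlapping pair whose path has at most $m$ bonds and contains no monomer of valence above 125. Hard spheres never exceed this valence. At fixed $N$, this example therefore gives back the Boltzmann weights of [2] when $m\ge N$ and $w\to\infty$.

Each monomer attempts, at rate $\mu$, a displacement uniform in a centered cube, of length at most $\delta$. Moves are accepted by the Metropolis rule. We work in the dilute limit, where the aggregate returns to equilibrium between arrivals. The monomer positions $X_v(t)$, $t\in\mathbb R$, are then stationary up to translations.

An incoming particle follows $y+B(t)$, where $B$ is an independent two-sided standard Brownian motion with $B(0)=0$. It is captured when it comes within unit distance of a monomer. The rate constant $J(v)$ is the mean volume of the set of $y$ whose first contact occurs during $(0,1]$ and is with $v$. Ties are broken by any fixed rule. The next monomer is bonded to $v$ with probability

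$$p(v)=J(v)/J,\qquad J=\sum_v J(v). \tag{3}$$

If all monomers are instead frozen where they arrive, $p$ is the harmonic measure and both models reduce to ordinary off-lattice DLA.

Let $S(s,t]$ be the set of $y$ in contact with the aggregate at some time in $(s,t]$. For integer $t$, stationarity gives $E|S(0,t]|=\sum_{i=0}^{t-1}E|S(0,1]\setminus S(-i,0]|$. The terms decrease to $J$. Hence, as for a static target [9],

$$J=\lim_{t\to\infty}t^{-1}E|S(0,t]|. \tag{4}$$

# III. RESULTS

Let $L_N$ be the largest chemical distance (number of bonds) from the seed at mass $N$. Let $D_N$ be the thermal average of the diameter, which bounds the mean radius of gyration. When the limits exist, we write $d_f=\lim \ln N/\ln D_N$ and $d_{\min}=\lim\ln L_N/\ln D_N$.

We need one known exponent. Start two independent Brownian motions uniformly on the unit sphere and stop them at radius $K$. As $K\to\infty$,

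$$P(\text{the paths are disjoint})=K^{-\xi+o(1)},\qquad 1/2<\xi<1. \tag{5}$$

This is proved in [10,11]. Numerical estimates of $\xi$ are near $0.58$ (see [12] and references therein).

**Theorem 1.** *In the screened model, for all finite $m,U,\mu$ and every $\varepsilon>0$, almost surely for all large $N$,*

$$L_N\le N^{2/(3+\xi)+\varepsilon},\qquad D_N\le N^{1/(3+\xi)+\varepsilon}. \tag{6}$$

*In particular, $\liminf \ln N/\ln D_N\ge3+\xi>7/2$.*

**Theorem 2.** *In the hard-sphere model, for every finite $\mu$, almost surely $L_N=O(N^{2/3})$ and $\liminf D_N/(N\ln N)^{1/2}<\infty$. If $d_f$ and $d_{\min}$ exist, then*

$$d_f\ge1+d_{\min}\ge2. \tag{7}$$

We first estimate capture rates and obtain Theorem 2. We then show that in the screened model every monomer is shielded by a long branch, which leads to Theorem 1. The positive constants $c,C$ may depend on the model parameters and on auxiliary exponents, but never on the tree.

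### Capture by a moving aggregate

A particle contributes to $J(v)$ only if

$$|y-X_v(0)|\le\rho=1+\sup_{0\le t\le1}|X_v(t)-X_v(0)|+\sup_{0\le t\le1}|B(t)|. \tag{8}$$

The number of attempted moves is Poisson, so $\rho$ has exponential tails. Thus $J(v)\le C$.

For a lower bound on $J$, let $\sigma_t$ be a sum of indicator functions of unit balls around some of the monomers, selected according to the shape at time $t$. Write $P_s$ for the heat semigroup, $(\cdot,\cdot)$ for the $L^2$ product, and

$$I(\sigma)=\int_0^\infty(\sigma,P_s\sigma)\,ds=\iint\frac{\sigma(x)\sigma(x')}{2\pi|x-x'|}\,dx\,dx'.$$

Since $P_s$ is positive definite, $2(f,P_sg)\le(f,P_sf)+(g,P_sg)$. Over any time interval, therefore,

$$\iint_{s<t}(\sigma_s,P_{t-s}\sigma_t)\,ds\,dt\le\int I(\sigma_t)\,dt. \tag{9}$$

This removes all correlations in time, in the spirit of the Pascal principle for trapping [13].

Put $Z(y)=\int_0^t\sigma_s(y+B(s))\,ds$, which vanishes outside $S(0,t]$. Then $E\int Z\,dy=t\,E\int\sigma_0$, while (9) gives $E\int Z^2dy\le2t\,EI(\sigma_0)$. The Cauchy–Schwarz inequality and (4) yield

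$$J\ge\frac{(E\int\sigma_0)^2}{2\,EI(\sigma_0)}. \tag{10}$$

Suppose a path leads from a monomer $u$ to Euclidean distance at least $h$. For $i=0,\dots,\lfloor h/4\rfloor$, select its first monomer at distance at least $4i$ from $u$. That distance is below $4i+2$, so the selected monomers $i$ and $j$ are at least $2|i-j|$ apart. We call them a string. A string of $n$ monomers has $\int\sigma=4\pi n/3$ and $I(\sigma)\le Cn\ln(2n)$. Taking a string across the diameter of a connected part of the aggregate, with $M$ monomers and mean diameter $D$, we get

$$J\ge c\,(1+D)/\ln(2M). \tag{11}$$

We also need a local version. Let a particle start at $z$, let $h\ge1$, and fix the motion of the aggregate. Suppose that during $[h^2,2h^2]$ a monomer $u$ stays within $h$ of $z$, and that there is always a monomer at distance at least $h$ from $u$. Use strings of extent $h$ starting at $u$, and integrate $Z$ over this time interval only. The particle's density on the strings lies between $ch^{-3}$ and $Ch^{-3}$. Hence $EZ\ge c$, and $EZ^2\le C\ln(2h)$ by (9). It follows that

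$$P(\text{capture by time }2h^2)\ge (EZ)^2/EZ^2\ge c/\ln(2h). \tag{12}$$

### Growth of the tree, and proof of Theorem 2

We use a form of Kesten's argument [5] that involves only connectivity. Let $\Phi_n=\sum_v e^{|v|}$ at mass $n$, where $|v|$ is the chemical distance to the seed, and let $a_n=\max_v p(v)$. Then

$$E[\Phi_{n+1}\mid\text{history}]\le(1+ea_n)\Phi_n. \tag{13}$$

Thus $\Phi_N\exp(-e\sum_{n<N}a_n)$ is a positive supermartingale, and is almost surely bounded. Let $J_n$ be the total rate at mass $n$. Since $\Phi_N\ge e^{L_N}$ and $a_n\le C/J_n$,

$$D_N/4\le L_N\le C\sum_{n<N}J_n^{-1}+O(1). \tag{14}$$

For hard spheres all centers are at least $2-b$ apart. Including all $n$ monomers in $\sigma$ gives $I(\sigma)\le Cn^{5/3}$, so $J_n\ge cn^{1/3}$ by (10). This proves $L_N=O(N^{2/3})$.

Next, (11) gives $J_n\ge cD_n/\ln(2n)$. If $D_n/(n\ln n)^{1/2}$ tended to infinity, (14) would give $D_N=o((N\ln N)^{1/2})$, a contradiction. Finally, if $D_n=n^{1/d_f+o(1)}$, then (14) gives $L_N\le N^{1-1/d_f+o(1)}$. Together with $D_N\le4L_N$, this is (7). ∎

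### Conformation of a branch

We now turn to the screened model. A quantity is called *negligible* if it decays faster than every power of $k$, uniformly in the tree. For a Brownian motion $W$ from the origin, $T_r$ denotes the time at which it first reaches radius $r$. We claim that, in equilibrium and up to events of negligible probability:

(a) A given path of at most $k$ bonds has diameter at most $k^{1/2}\ln^3k$.

(b) A given path of exactly $k$ bonds, with one end taken as origin, can be coupled to a Brownian motion $W$ so that every point of $W[0,T_R]$ is within $2\ln^2k$ of a monomer of the path. Here $R=k^{1/2}/\ln k$.

Following Edwards and Sokal [14], expand the Boltzmann weight using

$$e^{-V_{ij}}=e^{-U_{ij}}+\left(e^{-V_{ij}}-e^{-U_{ij}}\right),$$

and call a pair *linked* when the second term is chosen. Given the conformation, pairs are unlinked independently, with probabilities at least $e^{-U_{ij}}$. Call a bond *free* if no linked pair is across it. By (2), this has conditional probability at least $e^{-U}$. These events are conditionally independent for bonds spaced $m$ apart along a path.

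Cut the path into pieces, namely its free bonds and the remaining stretches. Up to a negligible event, no piece has more than $\ln^2k$ bonds, and in case (b) at least $ck$ bonds are free.

Now condition on the links. As a function of the bond vectors, the weight factorizes over the free bonds and the components left by their removal. Each factor is rotation invariant. Different stretches of the path lie in different components, so the end-to-end vectors of the pieces are independent and isotropic. Condition also on their lengths $\lambda_i$. Since $\lambda_i\le2\ln^2k$ and $\sum\lambda_i^2\le4k\ln^2k$, Hoeffding's inequality gives (a).

For (b), realize these vectors by Skorokhod embedding: run $W$ until it has moved a distance $\lambda_1$, then a further distance $\lambda_2$, and so on. Throughout, $W$ stays within $2\ln^2k$ of a monomer. The free bonds have length at least $2-b$, so the embedding lasts a time at least $ck$, except with exponentially small probability. Also $P(T_R>ck)\le Ce^{-c\ln^2k}$. This proves (b).

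### Motion of a branch

For a monomer $u$ on a path of $k$ bonds and a given $t$ with $1\le t\le k^2$, we claim that, up to a negligible event,

$$\sup_{|s|\le t}|X_u(s)-X_u(0)|\le t^{1/3}\ln^2k. \tag{15}$$

Take $n=\lceil t^{1/3}\rceil$ consecutive monomers including $u$. Their centroid is always within $2n$ of $u$. Let $g$ be one of its coordinates. It jumps by at most $\delta/n$, at total rate at most $\mu n$.

We use the forward–backward decomposition of Lyons and Zheng [15]. Write $g(s)-g(0)=M_s+\int_0^sf$, where $M$ is a martingale and the drift $f$ depends only on the current shape. By detailed balance, $g(t-s)-g(t)=\hat M_s+\int_{t-s}^tf$, where $\hat M$ has the same law as $M$. The drift cancels in

$$2[g(s)-g(0)]=M_s-\hat M_t+\hat M_{t-s}.$$

The bounds on the jumps give $Ee^{\pm M_t/n}\le\exp(C\mu t/n^3)\le C$. Doob's inequality then gives $P(\sup_{s\le t}|M_s|>nx)\le Ce^{-x}$. Taking $x=c\ln^2k$ proves (15) for positive times. Negative times follow by reversibility.

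### Hitting a Brownian path

The next estimate is of a type due to Lawler [16]. We prove the form we need. For every $\beta>0$ there is $\eta>0$ such that, for large $r$, the following holds with probability at least $1-r^{-\beta}$:

(c) If $z\in W[0,T_{2r}]$, $|z|\le r$ and $|y-z|\le r^{0.85}$, then an independent Brownian motion from $y$ hits $W[0,T_{2r}]$ before moving a distance $r^{0.9}$, with probability at least $1-r^{-\eta}$.

Up to an event negligible in $r$, we have $T_{2r}\le r^{2.1}$, and $W$ oscillates by less than $r^{0.85}$ on each unit time interval until then. So $y$ is within $2r^{0.85}$ of $W(t)$ for an integer $t\le T_{2r}$ with $|W(t)|\le r+r^{0.85}$.

Fix an integer $t\le r^{2.1}$ and measure radii from $W(t)$. Put $h_i=2\cdot4^ir^{0.85}$ for $i=1,\dots,n$, with $n$ maximal subject to $4h_n\le r^{0.9}/2$. Then $n\ge c\ln r$. Consider the piece of $W$ between its first visits, after $t$, to radii $h_i/2$ and $h_i$. Let $Q_i$ be the probability that an independent Brownian motion, started uniformly at radius $2h_i$, hits this piece before radius $4h_i$.

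By rotation invariance, scaling and the strong Markov property, the $Q_i$ are independent and identically distributed. They are almost surely positive, because Brownian paths in three dimensions have positive capacity [17]. Choose $q>0$ so small that

$$2^nP(Q_1<q)^{n/2}\le r^{-\beta-3}.$$

By a union bound, with the required probability at least half of the $Q_i$ are at least $q$, for every $t$.

A Brownian motion at radius $h$ reaches radius $2h$ with a density between $2/9$ and $6$ times the uniform one, by the Poisson formula. The motion from $y$ therefore misses all the pieces up to radius $4h_n$ with probability at most $(1-2q/9)^{n/2}\le r^{-\eta}$. For the times $t$ of interest, these pieces belong to $W[0,T_{2r}]$. This proves (c).

### Shielding of a monomer

Let $v$ be an end of a path of $k$ bonds. The central estimate is

$$J(v)\le k^{-\xi/2+o(1)}, \tag{16}$$

uniformly in the tree. The flux onto a static polymer was studied by field theory in [18], and the division into scales below follows Burdzy and Lawler [10]. Here the chain also moves and interacts with the rest of the tree.

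Put $X_v(0)=0$ and run time backwards. A particle contributes to $J(v)$ only if $Y(s)=y+B(-s)$ is never captured by the moving path $X(-s)$, $s\ge0$. By (8), the contribution of $|y|>\ln^2k$ is negligible. It is thus enough to bound the survival probability of $Y$ by $k^{-\xi/2+o(1)}$, uniformly in $|y|\le\ln^2k$.

Fix a small $\varepsilon>0$ and a large $K$. Consider the radii $r_j=K^j$ between $k^\varepsilon$ and $R/2$. For large $k$ their number is

$$n\ge(1/2-2\varepsilon)\ln k/\ln K.$$

Let $G$ be the event on which (b) holds, (c) holds at every $r_j$, and (15) holds for every monomer of the path and every $t=2r_j^{2.1}$. Taking $\beta=2/\varepsilon$ gives $P(G^c)\le C/k$. The pair $(X,W)$ is independent of $Y$, and we fix a realization of it in $G$.

*Touching $W$ almost ensures capture.* Write $r=r_j$. Let $F_j$ be the event that $Y$ reaches radius $r$ by time $r^{2.1}$ without having been captured. Suppose that, at a stopping time before it reaches radius $r/2$, $Y$ lies on $W[0,T_{2r}]$. We show that $F_j$ then has conditional probability at most $\theta_k$, where $\theta_k\to0$.

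Put $h=r^{0.8}$. A *trial* starts at a point $z\in W[0,T_{2r}]$ and lasts a time $2h^2$. The first starts at the given stopping time. Each later one starts at the first visit to $W[0,T_{2r}]$ after the previous trial ends.

By (b) and (15), some monomer of the path stays within

$$2\ln^2k+(2r^{2.1})^{1/3}\ln^2k\le h$$

of $z$ until time $2r^{2.1}$. During that time the path has diameter at least $R-2\ln^2k-2h\ge2h$. By (12), each trial that starts by time $r^{2.1}$ produces a capture with conditional probability at least $c/\ln r$.

During a trial $Y$ moves less than $r^{0.85}$, except with probability $Ce^{-cr^{0.1}}$. By (c), the next trial then starts within a further distance $r^{0.9}$, except with probability $r^{-\eta}$. Without these exceptions, $n_0=\lceil\ln^2r\rceil$ trials are completed before $Y$ reaches radius $r$, since $2n_0r^{0.9}<r/2$. On $F_j$ they must all start by time $r^{2.1}$ and all fail. The conditional probability of $F_j$ is therefore at most

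$$n_0\left(Ce^{-cr^{0.1}}+r^{-\eta}\right)+(1-c/\ln r)^{n_0}.$$

This tends to zero uniformly in $r\ge k^\varepsilon$, as claimed.

*Multiplying over scales.* Given $W$, let $q_j$ be the probability that a Brownian motion, started uniformly at radius $2r_j/K$ and stopped at radius $r_j/2$, misses $W[T_{r_j/K},T_{r_j}]$. On $G$, the Poisson formula and the preceding step give

$$P\left(F_j\mid X,W,\ Y\text{ up to radius }r_j/K\right)\le6q_j+\theta_k.$$

We multiply these bounds, drop the restriction to $G$, and average over $W$. Like the $Q_i$, the $q_j$ are independent and identically distributed. Their mean $\bar q$ is at most $(K/4)^{-\xi+o(1)}$ by (5). The probability that $Y$ fails to reach some $r_j$ by time $r_j^{2.1}$ is negligible. Hence

$$P(Y\text{ survives})\le(6\bar q+\theta_k)^n+C/k.$$

Take $K$, and then $k$, so large that $6\bar q+\theta_k\le K^{-\xi+\varepsilon}$. The first term is then at most $k^{-(\xi-\varepsilon)(1/2-2\varepsilon)}$. Since $\varepsilon$ is arbitrary, (16) follows.

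### Proof of Theorem 1

In a tree of chemical radius $L\ge1$ about the seed, every monomer is an end of a path of $k=\lceil L/2\rceil$ bonds. Applying (b) and (11) to such a path gives $J\ge k^{1/2-o(1)}$. With (16), for every $0<\alpha<(1+\xi)/2$,

$$\max_v p(v)\le CL^{-\alpha}. \tag{17}$$

Put $\ell=\lceil AN^{1/(1+\alpha)}\rceil$. If the chemical radius first reaches $\ell$ at a mass at most $N$, then $\Phi\le Ne^\ell$ at that moment. From then on, (13) holds with $a_n\le C\ell^{-\alpha}$. For a large enough constant $A$, Markov's inequality gives

$$P(L_N\ge2\ell)\le N\exp\left(-\ell+eCN\ell^{-\alpha}\right)\le Ne^{-\ell/2}.$$

By the Borel–Cantelli lemma, almost surely $L_N<2\ell$ for all large $N$.

The tree then has at most $N^2$ paths, each of at most $4\ell$ bonds. Since $N$ is polynomial in $\ell$, (a) holds for all of them with $k=4\ell$, up to a negligible event. On that event the diameter is still at most $8\ell$. Thus $D_N\le C\ell^{1/2}\ln^3\ell$. Letting $\alpha$ approach $(1+\xi)/2$ proves (6). ∎

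# IV. DISCUSSION

Mendoza and Marques attributed compaction to two effects, relaxation of the branches and a change in the branching pattern. Conformation and branching enter Theorem 1 separately. Relaxation, through (a), guarantees only the exponent 2 of an ideal linear coil. The remaining $1+\xi$ comes from the growth rule. A coiled branch of size $R$ raises the total capture rate to at least $R^{1-o(1)}$, and lowers the rate at its own tip to at most $R^{-\xi+o(1)}$. This is a rigorous, one-sided counterpart of the relation between tip probability and dimension proposed for rigid DLA [19].

The comparison with DLA needs no numerical input. Rigid DLA has no overlaps, so its diameter is at least $cN^{1/3}$. The screened FDLA eventually has $D_N\le N^{2/7}$, and is smaller by a factor of at least $cN^{1/21}$. Its mean density $N/D_N^3$ eventually exceeds $N^{1/7}$. Thus no repulsion of the form (2), however strong, allows an asymptotic dimension at or below three. An exponent above three means that chemically distant monomers overlap, so in a real material the screened description must fail at large mass.

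For hard spheres, (7) extends Kesten's exponent to moving aggregates. It also strengthens the Ball–Witten inequality [20], which reads $d_f\ge2$ in three dimensions, whenever the branches are coiled. A limiting dimension of $2.53$ would force $d_{\min}\le1.53$, below the numerical value $1.70$ for a free self-avoiding chain. This is consistent with the stretching observed in [2]. The proof of Theorem 2 uses stationarity but not the Boltzmann distribution. It therefore also covers aggregates trapped in one ergodic class, and aggregates frozen during each flight but rearranged arbitrarily between flights.

Mobility does not always favor compaction. Pin the seed and let $\mu\to\infty$ at fixed mass. In both models the aggregate is then a *linear chain* with probability tending to one. For hard spheres, we take a linear chain to equilibrate in the ergodic class containing its stretched conformations.

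To prove this by induction, take a chain of $N\ge2$ monomers with the seed as one end, at the origin, and put $a=(N-1)b$. Monomers other than the free end can capture only inside radius $a$. A particle that gets there has first crossed radius $a+1/2$ at some point $z$, and stayed within $1/4$ of $z$ for a positive time. The free end captures it if, during that time, the end comes within $1/4$ of $az/|z|$. Such conformations have positive weight. Increasing $\mu$ only speeds up the ergodic motion of the chain, so they are visited with probability tending to one.

Particles that visit the ball of radius $a$ during $(0,1]$ have a finite total measure, independent of $\mu$. Dominated convergence therefore gives $J(v)\to0$ for every $v$ except the free end. The lower bound (11) on $J$ does not depend on $\mu$, so the next monomer extends the chain with probability tending to one. In view of Theorems 1 and 2, the limits of large mass and large mobility do not commute.

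# V. CONCLUSIONS

We have proved that, with screened excluded volume, thermal flexibility raises the mass–radius exponent of a diffusion-limited aggregate to at least $3+\xi>7/2$, at every finite mobility. For hard spheres we have proved $d_f\ge1+d_{\min}\ge2$ whenever these exponents exist. Both results concern the dilute limit, whereas the simulations of [2] allowed only partial relaxation between arrivals. We have not shown that the hard-sphere dimension exists or that it exceeds that of DLA, and we do not know whether the exponent $3+\xi$ is sharp.
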